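\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cst}{\mathrm C^*}
\newcommand{\Cont}{\mathrm C}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathrm K}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Kr}{\mathfrak K}
\newcommand{\Gen}{\mathfrak C}
\newcommand{\Add}{\mathfrak P}
\newcommand{\Boot}{\mathfrak B}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\into}{\rightarrowtail}
\newcommand{\prto}{\twoheadrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

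\title[A transfer proof of the UCT for square-free cyclic groups]{A
  transfer proof of the universal coefficient theorem for cyclic groups
  of square-free order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the Universal Coefficient Theorem of Meyer
  and Nadareishvili for actions of cyclic groups of square-free order
  on $\Cst$-algebras. A transfer argument reduces it to K\"ohler's
  theorem for groups of prime order, which we also prove.
\end{abstract}

\maketitle

\section{Introduction}

The Universal Coefficient Theorem (UCT) of Rosenberg and
Schochet~\cite{RS} recovers $\KK_*(A,C)$, up to an extension, from the
$\K$-theory of $A$ and~$C$ when $A$ lies in the bootstrap class. Its
algebraic source is that abelian groups have projective resolutions of
length~$1$. An equivariant version needs an invariant whose values
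still have such resolutions.

K\"ohler~\cite{Koehler} found such an invariant for a group of prime
order~$p$. Its values are the countable ``exact'' modules over a
ring~$\Kr_p$. This ring was shown to be Gorenstein by Dell'Ambrogio,
Stevenson and \v S\v tov\'\i\v cek~\cite{DSS}, and
Meyer~\cite{MeyerActions} described it by generators and relations.
Meyer and Nadareishvili~\cite{MNsquarefree} recently treated all cyclic
groups~$G$ of square-free order. They use the category ring~$\Kr_G$ of
the set~$\Gen^G$ of tensor products of K\"ohler's generators, and the
functor $U=U_{\Gen^G}$ that this set represents. The purpose of this
article is a simpler proof of their result, with the same ring and the
same functor:

\begin{theorem}[{\cite[Theorem~1.1]{MNsquarefree}}]
  \label{the:main}
  Let $G$ be a finite cyclic group of square-free order, and let
  $\Boot^G\subseteq\KK^G$ be the equivariant bootstrap class. Then $U$
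  is a stable homological functor from $\KK^G$ to countable, exact,
  $\Z/2$-graded $\Kr_G$-modules. For $A\in\Boot^G$ and $C\in\KK^G$,
  there is a natural short exact sequence
  \[
    \Ext^1_{\Kr_G}\bigl(U(\Sigma A),U(C)\bigr)\into\KK^G_*(A,C)
    \prto\Hom_{\Kr_G}\bigl(U(A),U(C)\bigr).
  \]
  When both $A$ and $C$ lie in~$\Boot^G$, each isomorphism of graded
  modules $U(A)\cong U(C)$ is induced by an invertible element of
  $\KK^G_0(A,C)$. So two objects of~$\Boot^G$ are $\KK^G$-equivalent
  exactly when their invariants are isomorphic.
\end{theorem}

We also recover the description of the range of~$U$
in~\cite{MNsquarefree}: all countable exact modules occur.

The point is to show that exact modules have projective dimension at
most~$1$. The proof in~\cite{MNsquarefree} first identifies $\Kr_G$
with $\bigotimes_p\Kr_p$, using Poincar\'e duality and the K\"unneth
Theorem. Then it corrects a section of a module extension in several
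steps, by computations in the presentation of~$\Kr_p$. K\"ohler's
theorem is quoted to start an induction.

We do not compute~$\Kr_G$ and do not need a presentation of~$\Kr_p$.
Write $G=H\times\Gamma$ with $\Gamma$ of prime order~$p$. Generators of
$\Gamma$ and of its dual group act on all objects of $\KK^G$ by natural
automorphisms $s$ and~$t$. Let $N(x)=1+x+\dots+x^{p-1}$. Then $N(s)$
factors through the crossed product by~$\Gamma$, and $N(t)$ factors
through restriction to~$H$. On an exact module, $(1-s)(1-t)=0$, so that
\[
  p^2=pN(s)+pN(t)-N(s)N(t).
\]
Thus, if exact $\Kr_H$-modules have projective dimension at most~$1$,
then $p^2$ annihilates $\Ext^2$ of any exact $\Kr_G$-module. Two
different primes force $\Ext^2=0$.

The induction over the primes and the final use of the coprime
numbers $p^2$ and~$q^2$ come from \cite[Lemma~4.4]{MNsquarefree}. The
adjunctions that we use are standard ones (see~\cite{MeyerCat}), and
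the reasoning is modelled on the transfer in group cohomology.

Section~\ref{sec:prelim} defines the invariant and states the general
results that we quote. Section~\ref{sec:transfer} contains the transfer
argument. Section~\ref{sec:prime} treats groups of prime order. The
result there is K\"ohler's, and a reader who accepts it, as is done
in~\cite{MNsquarefree}, may skip that section. Our proof of it follows
the pattern of the Nakayama--Rim theorem on cohomologically trivial
modules (see~\cite{Rim} and \cite[Chapter~IX]{Serre}).
Theorem~\ref{the:main} is deduced in Section~\ref{sec:squarefree}.

\section{Preliminaries}
\label{sec:prelim}

All groups that act are finite, and all $\Cst$-algebras are separable.
The category $\KK^G$ is triangulated and has countable coproducts, and
its suspension satisfies $\Sigma^2\cong\id$. Induction from a subgroup
is both left and right adjoint to restriction (see~\cite{MNBC} for
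these facts). The canonical functor to $\KK^G$ is the universal split
exact, $\Cst$-stable homotopy functor~\cite{MeyerGen}. Hence a
transformation between additive functors on $\KK^G$ is natural once it
is natural for equivariant $^*$-homomorphisms (see~\cite{MeyerCat}).

\subsection{Modules and the abstract UCT}

Let $\Gen$ be a finite set of objects $P\in\KK^G$ for which
$\KK^G_*(P,-)$ has countable values and preserves countable coproducts.
Let $\langle\Gen\rangle$ be the localising subcategory that it
generates. With $P_\Gen=\bigoplus_{P\in\Gen}P$, put
\[
  \Kr=\KK^G_*(P_\Gen,P_\Gen)^\op,\qquad U(A)=\KK^G_*(P_\Gen,A).
\]
A \emph{module} means a $\Z/2$-graded left $\Kr$-module, not
necessarily countable. The functor~$U$ is stable and homological, with
values in countable modules. Since $\Kr$ is countable, projective
dimensions and $\Ext$-groups of countable modules may be computed
either among countable modules or among all modules.

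Let $\Add\subseteq\KK^G$ be the full subcategory of objects isomorphic
to finite direct sums of objects of~$\Gen$ and their suspensions. We
identify modules with additive functors from $\Add^\op$ to abelian
groups. Then $U(A)$ is the restriction of $\KK^G(-,A)$ to~$\Add$, and
the projective modules are the summands of direct sums of representable
functors.

\begin{theorem}[{\cite[Theorem~4.4]{MNHom}, \cite[Proposition~2.3]{BM}}]
  \label{the:abstract}
  Let $A\in\langle\Gen\rangle$ and $C\in\KK^G$. If $U(A)$ has
  projective dimension at most~$1$, there is a natural short exact
  sequence
  \[
    \Ext^1_{\Kr}\bigl(U(\Sigma A),U(C)\bigr)\into\KK^G_*(A,C)
    \prto\Hom_{\Kr}\bigl(U(A),U(C)\bigr),
  \]
  whose second map is induced by~$U$. Every countable module of
  projective dimension at most~$1$ is isomorphic to $U(A)$ for some
  $A\in\langle\Gen\rangle$.
\end{theorem}

\subsection{K\"ohler's triangles}

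Let $\Gamma$ be a group of prime order~$p$ with a faithful
character~$\chi$. Put $P_0=\C$ and $P_1=\Cont(\Gamma)$, and let $P_2$
be the mapping cone of the unital embedding
$\alpha_{01}\colon P_0\to P_1$. Let $\alpha_{10}\in\KK^\Gamma(P_1,P_0)$
be the class of the representation of $\Cont(\Gamma)$ on $\ell^2\Gamma$
by multiplication. There are exact triangles
\begin{gather}
  \label{eq:tri1}
  \Sigma P_1\xrightarrow{\alpha_{12}}P_2\xrightarrow{\alpha_{20}}P_0
  \xrightarrow{\alpha_{01}}P_1,\\
  \label{eq:tri2}
  \Sigma P_2\xrightarrow{\alpha_{21}}P_1\xrightarrow{\alpha_{10}}P_0
  \xrightarrow{\alpha_{02}}P_2.
\end{gather}
The first is the mapping cone triangle. For the second, let $\Gamma$
rotate the complex plane through~$\chi$, and let $X$ be the union of
the closed rays from~$0$ through the $p$th roots of unity. Then
$\Cont_0(X)\cong P_2$, and the complement of~$X$ consists of $p$ open
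sectors, which are permuted freely. So there is an extension of
commutative $\Gamma$-$\Cst$-algebras
\[
  \Cont_0(\Gamma\times\R^2)\into\Cont_0(\C)\prto\Cont_0(X).
\]
Equivariant Bott periodicity~\cite{Kasparov} turns it into an exact
triangle $\Sigma P_2\to P_1\to P_0\to P_2$. The induction adjunction
$\KK^\Gamma(P_1,P_0)\cong\KK(\C,\C)=\Z$ sends the middle arrow to the
class of the inclusion of one sector into the plane, which is~$\pm1$.
It sends $\alpha_{10}$ to~$1$. Changing two signs if necessary, we
get~\eqref{eq:tri2}.

\subsection{The invariant and the bootstrap class}

From now on, $G$ is cyclic of square-free order. So it is the product
of its subgroups of prime order. Let $\Gen^G$ consist of the exterior
tensor products formed by choosing one of $P_0,P_1,P_2$ for each of
these subgroups; for the trivial group, $\Gen^G=\{\C\}$. The associated
ring, category and functor are denoted by $\Kr_G$, $\Add^G$ and~$U$.

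The bootstrap class $\Boot^G$ consists of the objects that are
$\KK^G$-equivalent to an action on a Type~I $\Cst$-algebra. It is the
localising subcategory generated by $\Cont(G/L)$ for the subgroups
$L\subseteq G$ (see \cite[Section~3.1]{DEM} or
\cite[Corollary~3.3]{MNfinite}). Each~$L$ is a product of some of the
prime order factors, so $\Cont(G/L)\in\Gen^G$. Conversely,
by~\eqref{eq:tri1}, each object of~$\Gen^G$ is built from the objects
$\Cont(G/L)$ by finitely many exact triangles. Thus
$\langle\Gen^G\rangle=\Boot^G$. Since
$\KK^G_*(\Cont(G/L),A)\cong\K_*(A\rtimes L)$, it also follows that
$\Gen^G$ satisfies the assumptions made above on~$\Gen$.

\begin{definition}
  A $\Kr_G$-module is \emph{exact} if, whenever $G=H\times\Gamma$ with
  $\Gamma$ of prime order and $P\in\Add^H$, it maps the tensor products
  of~$P$ with \eqref{eq:tri1} and~\eqref{eq:tri2} to long exact
  sequences.
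\end{definition}

An exact triangle is determined up to isomorphism by one of its arrows.
So this notion depends only on $\alpha_{01}$ and~$\alpha_{10}$, and it
is the one used in \cite{Koehler,MeyerActions,MNsquarefree}. Every
module $U(A)$ is exact because $\KK^G(-,A)$ is cohomological. In
particular, free modules are exact.

\section{Transfer for products of groups}
\label{sec:transfer}

Fix a decomposition $G=H\times\Gamma$ with $\Gamma$ of prime order~$p$.
For $A\in\KK^G$, let $s_A\in\KK^G(A,A)$ be the class of the
automorphism by which a fixed generator of~$\Gamma$ acts. Let $t_A$ be
the exterior product of $\id_A$ with $[\chi]\in\KK^G(\C,\C)$. These are
commuting natural automorphisms of the identity functor, and
$s^p=t^p=1$. For $B\in\KK^H$,
\begin{equation}
  \label{eq:st}
  s=1\text{ on }B\otimes P_0,\qquad t=1\text{ on }B\otimes P_1.
\end{equation}
The first equation is clear. The second holds because multiplication by
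the function~$\chi$ identifies $\Cont(\Gamma)$ with its twist by~$\chi$
as an equivariant bimodule.

We define functors $I_j\colon\KK^H\to\KK^G$ and
$R_j\colon\KK^G\to\KK^H$ for $j=0,1$ by
\[
  I_jB=B\otimes P_j,\qquad R_0A=A\rtimes\Gamma,\qquad
  R_1A=\operatorname{Res}^G_HA.
\]
Here $H$ acts on $A\rtimes\Gamma$ through its action on~$A$. So $I_0$
adds a trivial $\Gamma$-action and $I_1$ is induction. Recall that
$N(x)=1+x+\dots+x^{p-1}$.

\begin{lemma}
  \label{lem:functors}
  Let $j\in\{0,1\}$.
  \begin{enumerate}
  \item $R_j$ is left adjoint to~$I_j$.
  \item There are natural transformations $\id\to I_jR_j\to\id$ whose
    composite is $N(s)$ for $j=0$ and $N(t)$ for $j=1$.
  \item $I_j(\Add^H)\subseteq\Add^G$ and $R_j(\Add^G)\subseteq\Add^H$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $j=1$, (1) is the adjunction between restriction and induction.
  The algebra $I_1R_1A$ is naturally isomorphic to
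  $A\otimes\Cont(\Gamma)$ with the diagonal action. The maps
  $\id_A\otimes\alpha_{01}$ and $\id_A\otimes\alpha_{10}$ compose to
  $\id_A\otimes[\ell^2\Gamma]=N(t)$, which gives~(2).

  For $j=0$, we use two equivariant correspondences. Let $u_g$ for
  $g\in\Gamma$ be the canonical unitary multipliers of
  $A\rtimes\Gamma$. Let $E$ be $A\rtimes\Gamma$ as a Hilbert module
  over $I_0R_0A$, where $A$ acts by left multiplication and
  $(h,g)\in H\times\Gamma$ acts by $x\mapsto u_g\,h(x)$. Let $E'$ be
  the Hilbert $A$-module $\ell^2(\Gamma,A)$, where $A\rtimes\Gamma$
  and~$G$ act by
  \[
    (a\xi)(k)=k(a)\,\xi(k),\qquad (u_g\xi)(k)=\xi(kg),\qquad
    \bigl((h,g)\xi\bigr)(k)=hg\bigl(\xi(g^{-1}k)\bigr).
  \]
  The action of $\Gamma\subseteq G$ on~$E'$ commutes with that of
  $A\rtimes\Gamma$, and both left actions are by compact operators. So
  $E$ and $E'$ define classes
  \[
    \eta_A\in\KK^G(A,I_0R_0A),\qquad
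    \varepsilon_A\in\KK^G(I_0R_0A,A).
  \]
  They are natural for equivariant $^*$-homomorphisms, because the two
  correspondences in each naturality square have the same essential
  part. Hence they are natural on $\KK^G$.

  The map $x\otimes\xi\mapsto x\xi$ identifies
  $E\otimes_{A\rtimes\Gamma}E'$ with $\ell^2(\Gamma,A)$. In this
  picture, $(h,g)$ acts by $\xi\mapsto u_g(h,g)\xi$. The two
  translations cancel, and this is the pointwise action of~$G$. So the
  tensor product is the direct sum over $k\in\Gamma$ of copies of~$A$,
  with left action $a\mapsto k(a)$ on the $k$th copy. Thus
  $\varepsilon_A\circ\eta_A=N(s)$, which gives~(2).

  Statement~(1) for $j=0$ is the dual Green--Julg Theorem with an extra
  action of~$H$. Its unit is~$\eta$, and its counit
  $\delta_B\colon R_0I_0B=B\otimes\Cst(\Gamma)\to B$ comes from the
  trivial character. Indeed, $I_0(\delta_B)\circ\eta_{I_0B}$ is
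  represented by~$B$ with all $u_g$ acting trivially, so it is the
  identity. The class $R_0(\eta_A)$ is represented by
  $(A\rtimes\Gamma)\otimes\Cst(\Gamma)$, with $au_g$ acting as
  $au_g\otimes u_g$. The trivial character in the second factor turns
  this into the identity of $A\rtimes\Gamma$.

  The first inclusion in~(3) holds by definition. For the second, note
  that $R_j(P\otimes P_k)=P\otimes R_jP_k$ for $P\in\Add^H$. So it
  suffices that $R_jP_k$ is $\KK$-equivalent to a finite sum of copies
  of $\C$ and $\Sigma\C$. For $k=0,1$, it is finite-dimensional. For
  $k=2$, it is the mapping cone of the diagonal embedding
  $\C^p\to\mathbb M_p(\C)$ if $j=0$, and of $\C\to\C^p$ if $j=1$. These
  cones are $\KK$-equivalent to $\C^{p-1}$ and $\Sigma\C^{p-1}$,
  respectively.
\end{proof}

\begin{proposition}
  \label{pro:transfer}
  Assume that all exact $\Kr_H$-modules have projective dimension at
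  most~$1$. Let $M$ be an exact $\Kr_G$-module. Then $p^2$ annihilates
  $\Ext^2_{\Kr_G}(M,M')$ for every module~$M'$.
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:functors}.(3), we may compose modules with $I_j$
  and~$R_j$. The $\Kr_H$-module $M\circ I_j$ is exact, because $I_j$
  maps the triangles that define exactness for~$H$ to such triangles
  for~$G$. So it has projective dimension at most~$1$.

  Composition with~$R_j$ is an exact functor from $\Kr_H$-modules to
  $\Kr_G$-modules that commutes with direct sums. It preserves
  projective modules because $\KK^H(R_j(-),P)\cong\KK^G(-,I_jP)$ for
  $P\in\Add^H$. Hence $M\circ I_j\circ R_j$ has projective dimension at
  most~$1$ as well.

  Being natural, $s$ and~$t$ act on~$M$ by module automorphisms. By
  Lemma~\ref{lem:functors}.(2), the endomorphisms $N(s)$ and $N(t)$
  of~$M$ factor through $M\circ I_0\circ R_0$ and
  $M\circ I_1\circ R_1$, respectively. So both induce zero on
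  $\Ext^2_{\Kr_G}(M,M')$.

  We claim that $(1-s)(1-t)=0$ on~$M$. Let $P\in\Add^H$. On
  $M(P\otimes P_0)$ and $M(P\otimes P_1)$, the claim follows
  from~\eqref{eq:st}. In the exact sequence
  \[
    M(P\otimes P_0)\to M(P\otimes P_2)\to M(P\otimes\Sigma P_1),
  \]
  $1-t$ vanishes on the third term. So it maps the middle term into the
  image of the first one, where $1-s$ vanishes. This proves the claim.

  The polynomial $p-N(x)$ is divisible by $1-x$. Therefore,
  $(p-N(s))(p-N(t))=0$ on~$M$. That is,
  $p^2=pN(s)+pN(t)-N(s)N(t)$, and this induces zero on
  $\Ext^2_{\Kr_G}(M,M')$.
\end{proof}

\section{Cyclic groups of prime order}
\label{sec:prime}

In this section, $G=\Gamma$ has prime order~$p$, and $\Kr=\Kr_G$ is
K\"ohler's ring. Let $1_j\in\Kr$ be the identity of~$P_j$. Products
in~$\Kr$ are Kasparov products, read from left to right. So
$\alpha_{ij}$ belongs to
\[
  \Kr_{ij}=1_i\Kr1_j=\KK^\Gamma_*(P_i,P_j).
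\]
For a module~$M$, put $M_j=1_jM$. If $\{i,j,k\}=\{0,1,2\}$, then
$\alpha_{ij}\alpha_{jk}=0$, and exactness of~$M$ means that all six
sequences
\[
  M_k\xrightarrow{\alpha_{jk}}M_j\xrightarrow{\alpha_{ij}}M_i
\]
are exact. This holds for $M=\Kr1_l=U(P_l)$. The analogous sequences of
right multiplications on $1_l\Kr$ are exact because $\KK^\Gamma(P_l,-)$
is homological.

The elements $s,t\in\Kr$ are central, and $s1_0=1_0$ and $t1_1=1_1$
by~\eqref{eq:st}. The ring $\Kr_{00}$ is the representation ring
of~$\Gamma$. Together with the induction adjunctions, this gives
\begin{equation}
  \label{eq:corner}
  \begin{alignedat}{3}
    \Kr_{00}&=\Z[t]/(t^p-1),\quad&\Kr_{01}&=\Z\alpha_{01}\cong\Z,\quad&
    \alpha_{01}\alpha_{10}&=N(t)1_0,\\
    \Kr_{11}&=\Z[s]/(s^p-1),\quad&\Kr_{10}&=\Z\alpha_{10}\cong\Z,\quad&
    \alpha_{10}\alpha_{01}&=N(s)1_1.
  \end{alignedat}
\end{equation}
For the last formula, note that the adjunction
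$\Kr_{11}\cong\K_*(\Cont(\Gamma))$ sends the powers of~$s$ to the
minimal projections and $\alpha_{10}\alpha_{01}$ to the unit.

Let $J\subseteq\Kr$ be the ideal generated by the six
elements~$\alpha_{ij}$.

\begin{lemma}
  \label{lem:ring}
  The additive group of $\Kr$ is torsionfree. Furthermore,
  \begin{enumerate}
  \item $J=\sum\alpha_{ij}\Kr=\sum\Kr\alpha_{ij}$;
  \item $p\in J$, and $\Kr/J$ is spanned over $\Z/p$ by $1_0,1_1,1_2$;
  \item some power of~$J$ is contained in $p\Kr$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\{i,j\}=\{0,1\}$, and write $\Kr_{jj}=\Z[x]/(x^p-1)$ with $x=t$
  or $x=s$. By~\eqref{eq:corner}, the outer maps in the exact sequence
  \[
    \Kr_{ij}\xrightarrow{\alpha_{ji}}\Kr_{jj}
    \xrightarrow{\alpha_{2j}}\Kr_{2j}\xrightarrow{\alpha_{i2}}\Kr_{ij}
    \xrightarrow{\alpha_{ji}}\Kr_{jj}
  \]
  are injective with image $\Z N(x)$. So
  $\Kr_{2j}=\alpha_{2j}\Kr_{jj}\cong\Z[x]/(N(x))$. The same argument
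  with right multiplications gives
  $\Kr_{j2}=\Kr_{jj}\alpha_{j2}\cong\Z[x]/(N(x))$. In particular,
  $\Kr_{02}=\alpha_{02}\Z[t]$ is annihilated by~$\alpha_{10}$. Hence
  there is a short exact sequence
  \[
    0\to\Kr_{12}\xrightarrow{\alpha_{21}}\Kr_{22}
    \xrightarrow{\alpha_{02}}\Kr_{02}\to0,
  \]
  and $\Kr_{22}=\Z[t]1_2+\alpha_{21}\Kr_{12}$. So $\Kr$ is torsionfree,
  and it is spanned over $\Z[s,t]$ by $1_0,1_1,1_2$ and the products of
  the~$\alpha$'s. This implies~(1).

  By exactness, an element of $1_j\Kr$ lies in~$J$ if it is annihilated
  on the left by $\alpha_{ij}$ for some $i\neq j$. Now $(1-t)1_1=0$, and
  hence $\alpha_{1j}(1-t)=0$ for $j=0,2$. So $1-t\in J$. In the same
  way, $1-s\in J$. Thus $N(s)\equiv N(t)\equiv p$ modulo~$J$. The
  elements $N(t)1_0$ and $N(s)1_1$ lie in~$J$ by~\eqref{eq:corner}. So
  does $N(t)1_2$, because
  $\alpha_{02}N(t)=\alpha_{01}\alpha_{10}\alpha_{02}=0$. Hence
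  $p\in J$, and (2) follows.

  Let $\mathfrak m$ be the ideal generated by the central elements $p$,
  $1-s$ and $1-t$. Then $\mathfrak m^{2p}\subseteq p\Kr$ because
  $(1-s)^p,(1-t)^p\in p\Kr$. So (3) follows if
  $J^3\subseteq\mathfrak m$. A nonzero product of three $\alpha$'s
  alternates between two indices. Therefore, it has a factor
  $\alpha_{ji}\alpha_{ij}$ or $\alpha_{j2}\alpha_{2j}$ with
  $\{i,j\}=\{0,1\}$. The first is $N(x)1_j\in\mathfrak m$. The second
  is a polynomial $f(x)\in\Kr_{jj}$ with
  $0=\alpha_{ij}f(x)=f(1)\alpha_{ij}$. So $f(1)=0$, and
  $f(x)\in\mathfrak m$ as well.
\end{proof}

\begin{proposition}[K\"ohler~\cite{Koehler}]
  \label{pro:prime}
  Every exact $\Kr$-module~$M$ has projective dimension at most~$1$.
\end{proposition}

\begin{proof}
  Choose extensions $\Omega\into F'\prto M$ and
  $\Omega'\into F\prto\Omega$ with free modules $F'$ and~$F$. The
  modules $\Omega$ and $\Omega'$ are exact by the long exact homology
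  sequence, and torsionfree by Lemma~\ref{lem:ring}. We must show that
  the second extension splits.

  First we prove $\Omega'\cap JF=J\Omega'$. Let
  $x\in\Omega'_i\cap JF$ and $\{i,j,k\}=\{0,1,2\}$. By
  Lemma~\ref{lem:ring}.(1), $x=y+z$ with $y\in\alpha_{ij}F_j$ and
  $z\in\alpha_{ik}F_k$. Then $\alpha_{ki}y=0$ and $\alpha_{ji}z=0$. The
  images of $y$ and~$z$ in~$\Omega$ are opposite, so they are
  annihilated by both $\alpha_{ki}$ and~$\alpha_{ji}$. Hence they are
  annihilated by~$J$, which contains~$p$. As $\Omega$ is torsionfree,
  they vanish. So $y,z\in\Omega'$. Now exactness of~$\Omega'$ gives
  $y\in\alpha_{ij}\Omega'_j$ and $z\in\alpha_{ik}\Omega'_k$. Thus
  $x\in J\Omega'$.

  So the map $\Omega'/J\Omega'\to F/JF$ is injective. It splits because
  $\Kr/J$ is a product of fields by Lemma~\ref{lem:ring}.(2).
  Therefore, any homomorphism from~$\Omega'$ to a module~$S$ with
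  $JS=0$ extends to~$F$. That is, $\Ext^1_\Kr(\Omega,S)=0$. By
  Lemma~\ref{lem:ring}.(3), $\Omega'/p\Omega'$ has a finite filtration
  whose subquotients are annihilated by~$J$. Hence
  $\Ext^1_\Kr(\Omega,\Omega'/p\Omega')=0$.

  The long exact sequence for
  $0\to\Omega'\xrightarrow{p}\Omega'\to\Omega'/p\Omega'\to0$ now shows
  that multiplication by~$p$ is surjective on
  $\Ext^1_\Kr(\Omega,\Omega')\cong\Ext^2_\Kr(M,\Omega')$.
  Proposition~\ref{pro:transfer} applies with $H$ trivial, because then
  $\Kr_H=\Z$. It says that $p^2$ annihilates this group. So the group
  is zero, and $\Omega$ is projective.
\end{proof}

\section{Cyclic groups of square-free order}
\label{sec:squarefree}

\begin{proposition}
  \label{pro:length}
  If $G$ is cyclic of square-free order, then every exact
  $\Kr_G$-module~$M$ has projective dimension at most~$1$.
\end{proposition}

\begin{proof}
  We use induction on the number of primes that divide~$|G|$. If there
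  is none, then $\Kr_G=\Z$. If there is one, we apply
  Proposition~\ref{pro:prime}. Otherwise, let $p\neq q$ be two of them.
  By the induction hypothesis and Proposition~\ref{pro:transfer}, both
  $p^2$ and~$q^2$ annihilate $\Ext^2_{\Kr_G}(M,M')$ for all~$M'$. So
  these groups vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
  We saw in Section~\ref{sec:prelim} that $U$ is stable and
  homological, that its values are countable and exact, and that
  $\Boot^G=\langle\Gen^G\rangle$. So Proposition~\ref{pro:length} and
  Theorem~\ref{the:abstract} give the natural short exact sequence.

  Let $A,C\in\Boot^G$. By this sequence, an isomorphism
  $U(A)\cong U(C)$ is of the form $U(f)$ with $f\in\KK^G_0(A,C)$. The
  cone~$D$ of~$f$ lies in~$\Boot^G$ and satisfies $U(D)=0$. The
  objects~$B$ with $\KK^G_*(B,D)=0$ form a localising subcategory that
  contains~$\Gen^G$, and hence contains~$D$. So $D\cong0$ and $f$ is
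  invertible. Conversely, $U$ maps $\KK^G$-equivalences to
  isomorphisms.
\end{proof}

Finally, Proposition~\ref{pro:length} and the last statement of
Theorem~\ref{the:abstract} show that every countable exact
$\Kr_G$-module is isomorphic to $U(A)$ for some $A\in\Boot^G$.

\end{document}
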